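# Which set functors have a normal lax extension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normal lax extensions are what give a type of coalgebra a well-behaved notion of bisimulation. We show that their existence cannot be characterized by preservation of limits, weak limits or colimits of sets. It is, however, equivalent to the preservation of one kind of *order-enriched* limit. For finitely presented functors, existence is PSPACE-complete. We also show that a greatest normal lax extension need not exist: the monotone neighbourhood functor has exactly four maximal ones. The method adapts Hofmann and Seal's representation of lax extensions as Kleisli extensions.

## 1. Introduction

A *lax extension* of $F\colon\mathbf{Set}\to\mathbf{Set}$ assigns to each relation $r\subseteq X\times Y$ a relation $Lr\subseteq FX\times FY$, so that

- (L1) $r\subseteq r'$ implies $Lr\subseteq Lr'$;
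- (L2) $Lr'\cdot Lr\subseteq L(r'\cdot r)$;
- (L3) $Ff\subseteq Lf$ and $(Ff)^\circ\subseteq L(f^\circ)$ for all maps $f$.

Here $r^\circ$ is the converse of $r$. The extension is *normal* if $L1_X=1_{FX}$ for all $X$. Lax extensions are ordered by pointwise inclusion. The problem of characterizing the functors that have a normal lax extension goes back to Marti and Venema [10].

### Previous results

Preservation of weak pullbacks is sufficient, by Barr's construction [2]. Existence is equivalent to the existence of another structure, a separating family of monotone predicate liftings [10, 4]. The best known conditions on the functor itself are due to Goncharov, Hofmann, Nora, Schröder and Wild [5]:

- It is necessary, but not sufficient, to preserve *1/4-iso pullbacks*, those in which one projection is an isomorphism.
- It is sufficient to preserve inverse images.
- It is sufficient to weakly preserve both 1/4-iso pullbacks and pullbacks of surjections.

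Neither sufficient condition is necessary. This leaves open whether some limit-preservation condition is both necessary and sufficient.

The same authors proved that a functor preserving inverse images has a *greatest* normal lax extension [6]. The standard example outside that class is the monotone neighbourhood functor $\mathcal M$. Its *least* lax extension was identified by Schoen [12].

### New results

The first theorem rules out every criterion that depends only on which limits, weak limits and colimits the functor preserves.

**Theorem A.** There are finitary functors $F$ and $G$, both preserving finite sets, such that:

1. $F$ has a normal lax extension and $G$ has none.
2. For every cone over a small diagram of sets, $F$ sends it to a limit if and only if $G$ does. The same holds for weak limits, and for cocones and colimits.

There is nevertheless an exact criterion: the necessary condition of [5] becomes sufficient when pullbacks are replaced by comma squares of posets. Let $X^\diamond=X\sqcup\{\bot,\top\}$ be the complete lattice obtained by adding bounds to the antichain $X$, and let $\iota\colon X\to X^\diamond$ be the inclusion. The preorder $\sqsubseteq$ and the posetification are recalled in Section 2.

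**Theorem B.** For any set functor $F$, the following are equivalent.

- (a) $F$ has a normal lax extension.
- (b) The posetification of $F$ preserves the comma squares in which one projection is an isomorphism.
- (c) For all $X$ and $\alpha,\beta\in FX$, if $F\iota(\alpha)\sqsubseteq F\iota(\beta)$ in $F(X^\diamond)$, then $\alpha=\beta$.

**Theorem C.** It is PSPACE-complete to decide whether a finitely presented set functor has a normal lax extension.

**Theorem D.** The functor $\mathcal M$ has exactly four maximal normal lax extensions, and every normal lax extension lies below one of them. Among the converse-preserving normal lax extensions, exactly two are maximal. In particular, neither class has a greatest element.

### Method

Hofmann and Seal [7] show that every associative lax extension of a monad is recovered, along a Yoneda map, from the Kleisli extension of a presheaf monad. A Kleisli extension needs only an order and an action of relations.

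For an arbitrary functor $F$, relations act on $F\mathcal P$, where $\mathcal P$ is the powerset monad, and $F\eta\colon F\to F\mathcal P$ can serve as the Yoneda map. Only the order remains to be chosen. Questions about all relations thus become questions about preorders on $FQ$, for complete lattices $Q$. Lemma 1 below is also related to the $\top\top$-lifting of preorders by Katsumata and Sato [8].

We use the axiom of choice throughout.

## 2. Lax extensions from preorders

We abbreviate $Ff(\alpha)$ to $f\alpha$. Every lax extension satisfies the standard identity
$$L(g^\circ\cdot r\cdot f)=(Fg)^\circ\cdot Lr\cdot Ff.\tag{1}$$
The inclusion $\supseteq$ follows from (L2) and (L3). The other follows from
$$Fg\cdot L(g^\circ\cdot r\cdot f)\cdot(Ff)^\circ\subseteq L(g\cdot g^\circ\cdot r\cdot f\cdot f^\circ)\subseteq Lr.$$
In particular, a normal $L$ satisfies $Lf=Ff$ and $L(f^\circ)=(Ff)^\circ$.

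Let $Q$ be a poset. For maps $f\colon X\to Q$ and $g\colon Y\to Q$, put
$$f{\downarrow}g=\{(x,y): f(x)\le g(y)\}.$$
When $f$ and $g$ are monotone maps of posets, this set, with the product order and its two projections, forms their *comma square*. The relation $\le^L_Q:=L(\le_Q)$ is a preorder on $FQ$, and (1) gives
$$\alpha\;L(f{\downarrow}g)\;\beta\iff f\alpha\le^L_Q g\beta.\tag{2}$$

A *step* in $FQ$ is a pair $(f\gamma,g\gamma)$, where $\gamma\in FZ$ and $f,g\colon Z\to Q$ satisfy $f\le g$ pointwise. Let $\sqsubseteq$ be the preorder generated by the steps. It is preserved by $Fh$ for every monotone $h$, and it is equality when $Q$ is discrete. The *posetification* $F'$ sends $Q$ to the poset reflection of $(FQ,\sqsubseteq)$; see [1] and [3, §3].

Call a preorder on $FQ$ *compatible* if it contains $\sqsubseteq$ and is preserved by $Fh$ for every monotone $h\colon Q\to Q$. Each $\le^L_Q$ is compatible by (2): if $f\le g$ then $1_Z\subseteq f{\downarrow}g$, and if $h$ is monotone then ${\le_Q}\subseteq h{\downarrow}h$.

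Now let $Q$ be a complete lattice. For $f\colon X\to Q$ and $r\subseteq X\times Y$, define
$$(r_*f)(y)=\bigvee\{f(x):x\,r\,y\}.$$
Then $r\subseteq f{\downarrow}r_*f$ and $(r'\cdot r)_*f=r'_*(r_*f)$. For a compatible preorder $\preceq$ on $FQ$, define
$$\alpha\;(E_\preceq r)\;\beta\iff f\alpha\preceq(r_*f)\beta\ \text{ for all }f\colon X\to Q.$$

**Lemma 1.** $E_\preceq$ is a lax extension, and $E_\preceq(\le_Q)$ equals $\preceq$. A lax extension $L$ satisfies $L\le E_\preceq$ if and only if ${\le^L_Q}\subseteq{\preceq}$.

*Proof.* If $r\subseteq r'$, then $r_*f\le r'_*f$, which gives (L1). Transitivity of $\preceq$ and the formula for $(r'\cdot r)_*$ give (L2). For a map $h$ we have $f\le(h_*f)\cdot h$ and $(h^\circ)_*g=g\cdot h$, which give (L3).

Taking $f=1_Q$ shows that $E_\preceq(\le_Q)\subseteq{\preceq}$. Conversely, let $\alpha\preceq\beta$ and let $f\colon Q\to Q$ be any map. Then $h=(\le_Q)_*f$ is monotone and $f\le h$, so $f\alpha\sqsubseteq h\alpha\preceq h\beta$. This proves the equality, and hence the "only if" part.

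Finally, suppose ${\le^L_Q}\subseteq{\preceq}$ and $\alpha\,(Lr)\,\beta$. Since $r\subseteq f{\downarrow}r_*f$, (2) gives $f\alpha\preceq(r_*f)\beta$ for all $f$. ∎

Write $\eta(x)=\{x\}$ and $r^\flat(y)=\{x:x\,r\,y\}$. Then $r=\eta{\downarrow}r^\flat$, so every lax extension is given by the Kleisli formula
$$\alpha\,(Lr)\,\beta\iff\eta\alpha\le^L_{\mathcal PX}r^\flat\beta.\tag{3}$$
A least lax extension is known to exist [12]. It is obtained by using the least compatible preorder in (3).

**Lemma 2.** The least lax extension $\widehat F$ of $F$ is given by
$$\alpha\,(\widehat Fr)\,\beta\iff\eta\alpha\sqsubseteq r^\flat\beta\ \text{ in }F\mathcal PX.$$

*Proof.* By (3), the displayed relation is contained in $Lr$ for every lax extension $L$. It contains $E_\sqsubseteq r$ for $Q=\mathcal PX$, because $r_*\eta=r^\flat$. It is therefore the intersection of the relations $E_\sqsubseteq r$ over all complete lattices $Q$. Intersections of lax extensions satisfy (L1)–(L3). ∎

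## 3. The exact criterion

**Proof of Theorem B.** (a)⇒(b). Let $L$ be normal, and let $f\colon A\to Q$ and $g\colon B\to Q$ be monotone. If the first projection of $f{\downarrow}g$ is an isomorphism, then $f{\downarrow}g$ is the graph of a monotone map $h\colon A\to B$.

If $f\alpha\sqsubseteq g\beta$, then $\alpha\,(Lh)\,\beta$ by (2), so $\beta=h\alpha$. Conversely, $f\le g\cdot h$ gives $f\alpha\sqsubseteq g(h\alpha)$. Thus $F'f{\downarrow}F'g$ is the graph of $F'h$, which says that the comma square is preserved. For the second projection, argue in the same way with $L(h^\circ)=(Fh)^\circ$.

(b)⇒(c). The comma object $\iota{\downarrow}\iota$ is the diagonal of the discrete poset $X$. Hence $F'\iota{\downarrow}F'\iota$ is the diagonal of $F'X=FX$. This is (c).

(c)⇒(a). Suppose $\alpha\,(\widehat F1_X)\,\beta$, that is, $\eta\alpha\sqsubseteq\eta\beta$. Apply the monotone map $\mathcal PX\to X^\diamond$, $A\mapsto\bigvee A$. We get $\iota\alpha\sqsubseteq\iota\beta$, so $\alpha=\beta$. Thus $\widehat F$ is normal. ∎

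Often a single lattice suffices. Call $N$ a *test set* for $F$ if, for all $X$ and all distinct $\alpha,\beta\in FX$, some $f\colon X\to N$ satisfies $f\alpha\ne f\beta$. Call a preorder $\preceq$ on $F(N^\diamond)$ *admissible* if it is compatible and $\iota\alpha\preceq\iota\beta$ implies $\alpha=\beta$ for $\alpha,\beta\in FN$.

**Proposition 3.** Let $N$ be a test set for $F$, and put $Q=N^\diamond$.

1. $F$ has a normal lax extension if and only if $\sqsubseteq$ is admissible on $FQ$.
2. The map $L\mapsto{\le^L_Q}$ is a bijection from the maximal normal lax extensions to the maximal admissible preorders.
3. Every normal lax extension lies below a maximal one.

*Proof.* By (2), $\le^L_Q$ is admissible exactly when $L1_N=1_{FN}$. If $\alpha\,(L1_X)\,\beta$ and $f\colon X\to N$, then $f\alpha\,(L1_N)\,f\beta$, by (1) and $1_X\subseteq f^\circ\cdot f$. As $N$ is a test set, $L$ is therefore normal if and only if $\le^L_Q$ is admissible. By Lemma 1, $E_\preceq$ is normal for every admissible $\preceq$. Since $\sqsubseteq$ is the least compatible preorder, part 1 follows.

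The maps $L\mapsto{\le^L_Q}$ and ${\preceq}\mapsto E_\preceq$ are monotone. By Lemma 1, their composite is the identity on admissible preorders, and it lies above the identity on normal lax extensions. They therefore restrict to inverse bijections on maximal elements.

The union of a nonempty chain of admissible preorders is admissible, so Zorn's lemma gives part 3. ∎

## 4. The monotone neighbourhood functor

The set $\mathcal MX$ consists of the upward closed families $\alpha\subseteq\mathcal PX$, and $f\alpha=\{B:f^{-1}B\in\alpha\}$. We identify $x\in X$ with $\{A:x\in A\}\in\mathcal MX$, and write $\wedge,\vee$ for intersection and union of families.

For $\alpha\in\mathcal MX$, define the *height* of $A\subseteq X$ by
$$|A|_\alpha=[A\in\alpha]+[X\setminus A\notin\alpha]\in\{0,1,2\},$$
where brackets denote truth values. The following properties are immediate.

- (H1) $|X\setminus A|_\alpha=2-|A|_\alpha$ and $|B|_{f\alpha}=|f^{-1}B|_\alpha$.
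- (H2) If $A\subseteq A'$, then $|A|_\alpha\le|A'|_\alpha$. If equality holds, then $A\in\alpha\iff A'\in\alpha$.
- (H3) Sets of height 2 belong to $\alpha$, and sets of height 0 do not. A set of height 1 belongs to $\alpha$ if and only if its complement does.

Call a pair $(A_1,A_2)$ *$\alpha$-critical* if
$$|A_1\cap A_2|_\alpha=0,\qquad |A_1|_\alpha=|A_2|_\alpha=1,\qquad|A_1\cup A_2|_\alpha=2.$$
Its *type* is $[A_1\in\alpha]+[A_2\in\alpha]$.

Let $\Theta$ be the set of preorders on $\{0,1,2\}$ in which $0$ and $2$ are incomparable. For $\theta\in\Theta$ and $r\subseteq X\times Y$, declare $\alpha\,(L_\theta r)\,\beta$ when the following three conditions hold.

- (M0) $\alpha$ and $\beta$ have the same image in $\mathcal M1$. Equivalently, $\alpha=\emptyset\iff\beta=\emptyset$, and $\alpha=\mathcal PX\iff\beta=\mathcal PY$.
- (M1) If $r[A]\subseteq B$, then $|A|_\alpha\le|B|_\beta$.
- (M2) If $(A_1,A_2)$ is $\alpha$-critical of type $k$, $(B_1,B_2)$ is $\beta$-critical of type $l$, and $r[A_i]\subseteq B_i$ for $i=1,2$, then $(k,l)\in\theta$.

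**Lemma 4.** Each $L_\theta$ is a normal lax extension, and $L_\theta(r^\circ)=(L_{\theta^\circ}r)^\circ$.

*Proof.* We have $r[A]\subseteq B$ if and only if $r^\circ[Y\setminus B]\subseteq X\setminus A$. By (H1) and (H3), complementation reverses heights and preserves critical pairs and their types. This proves the formula for converses.

(L1) is clear. If $r$ is a map $f$ and $\beta=f\alpha$, then (M0) is clear, and (M1) and (M2) follow from (H1) and (H2). Together with the formula for converses, this gives (L3).

For (L2), let $\alpha\,(L_\theta r)\,\beta\,(L_\theta r')\,\gamma$. Condition (M0) is transitive, and (M1) for $r'\cdot r$ follows by passing through $B=r[A]$. For (M2), let $(A_1,A_2)$ be $\alpha$-critical and $(C_1,C_2)$ be $\gamma$-critical, with $r'[r[A_i]]\subseteq C_i$. Put $B_i=r[A_i]$. By (M1), the height of each of
$$B_1\cap B_2,\quad B_1,\quad B_2,\quad B_1\cup B_2$$
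lies between the heights of the corresponding sets formed from the $A_i$ and the $C_i$. Hence $(B_1,B_2)$ is $\beta$-critical, and (M2) follows from transitivity of $\theta$.

For normality, let $\alpha\,(L_\theta1_X)\,\beta$. By (M0) we may assume that neither family is $\emptyset$ or $\mathcal PX$. Then $\emptyset$ has height 0 and $X$ has height 2 for both. Applying (M1) to $A$ and to its complement gives $|A|_\alpha=|A|_\beta$.

If this height is 0 or 2, then $A\in\alpha\iff A\in\beta$. If it is 1, then $(A,X\setminus A)$ is critical for both families. Its type is 2 if $A$ belongs to the family and 0 otherwise. By (M2), the two types agree. Thus $\alpha=\beta$. ∎

**Lemma 5.** Every normal lax extension $L$ of $\mathcal M$ satisfies $L\le L_\theta$ for some $\theta\in\Theta$.

*Proof.* Let $Q=\{x,y\}^\diamond$, $U_1=\{x,\top\}$ and $U_2=\{y,\top\}$. Call $\xi\in\mathcal MQ$ *critical* if $(U_1,U_2)$ is $\xi$-critical. Its type is the type of this pair, and its *pattern* is $([U_1\in\xi],[U_2\in\xi])$.

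*Step 1: critical elements $\xi,\zeta$ with the same pattern satisfy $\xi\sqsubseteq\zeta$.* The up-sets of $Q$ are
$$\emptyset,\quad U_1\cap U_2,\quad U_1,\quad U_2,\quad U_1\cup U_2,\quad Q.$$
Their heights are $0,0,1,1,2,2$. By (H3), $\xi$ and $\zeta$ contain the same up-sets and the same down-sets.

We now use a known coupling argument (compare [3, §3] and [12]). Let $\pi_1,\pi_2$ be the projections of $Z=\{(p,q)\in Q^2:p\le q\}$. Let $\gamma\in\mathcal MZ$ be generated by the sets $\pi_1^{-1}A$ for $A\in\xi$ and $\pi_2^{-1}B$ for $B\in\zeta$.

Clearly $\xi\subseteq\pi_1\gamma$. A member of $\pi_1\gamma$ contains either some $A\in\xi$ or the downward closure of some $B\in\zeta$. That downward closure belongs to $\zeta$, hence to $\xi$. So $\pi_1\gamma=\xi$, and dually $\pi_2\gamma=\zeta$. As $\pi_1\le\pi_2$, we get $\xi\sqsubseteq\zeta$.

*Step 2: the preorder $\theta$.* Let $\theta$ consist of the diagonal and the pairs $(\operatorname{type}\xi,\operatorname{type}\zeta)$, for critical $\xi,\zeta$ with $\xi\le^L_Q\zeta$.

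Suppose $\xi\le^L_Q\zeta$ and $\zeta'\le^L_Q\xi'$, where all four are critical and $\zeta,\zeta'$ have the same type. If necessary, apply the automorphism of $Q$ exchanging $x$ and $y$ to the second inequality, so that $\zeta$ and $\zeta'$ have the same pattern. Step 1 then gives $\xi\le^L_Q\xi'$. Hence $\theta$ is transitive.

The elements $\iota(x\wedge y)$ and $\iota(x\vee y)$ are critical, with patterns $(0,0)$ and $(1,1)$. They are $\le^L_Q$-incomparable by (2) and normality. By Step 1, $0$ and $2$ are incomparable in $\theta$. So $\theta\in\Theta$.

*Step 3: $L\le L_\theta$.* Let $\alpha\,(Lr)\,\beta$. Since $r\subseteq{!_Y^\circ}\cdot{!_X}$, where $!$ denotes the map to $1$, (1) and normality give (M0).

For (M1), let $r[A]\subseteq B$, and consider the characteristic maps into the chain $C=\{c_0<c_1\}$. By (2), $\chi_A\alpha\le^L_C\chi_B\beta$. Suppose $|A|_\alpha=2$. Then $\chi_A\alpha$ is the principal family $c_1$. The map $j\colon1\to C$ selecting $c_1$ satisfies $j{\downarrow}1_C=j$. So (2) and $Lj=\mathcal Mj$ force $\chi_B\beta=c_1$, that is, $|B|_\beta=2$. Dually, $|B|_\beta=0$ implies $|A|_\alpha=0$. These two implications give (M1).

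For (M2), let $f\colon X\to Q$ and $g\colon Y\to Q$ be the maps with $f^{-1}U_i=A_i$ and $g^{-1}U_i=B_i$. Then $r\subseteq f{\downarrow}g$, so $f\alpha\le^L_Qg\beta$. These elements are critical of types $k$ and $l$, so $(k,l)\in\theta$. ∎

**Proof of Theorem D.** Write $kl$ for the pair $(k,l)$. A member of $\Theta$ contains at most one of $01,12$ and at most one of $21,10$. So $\Theta$ has four maximal elements, whose off-diagonal parts are
$$\{01,10\},\qquad\{12,21\},\qquad\{01,21\},\qquad\{10,12\}.$$
By Lemmas 4 and 5, every normal lax extension lies below one of the four corresponding normal lax extensions. We show that these are pairwise incomparable.

Let $X=\{x,y\}$ and $Y=\{x,y,a,b\}$, and put
$$r=\{(x,x),(y,y),(x,b),(y,b)\},\qquad \omega=(x\wedge b)\vee(y\wedge a)\vee(a\wedge b)\in\mathcal MY.$$
The sets $\{b\},\{x,b\},\{y,b\},\{x,y,b\}$ have $\omega$-heights $0,1,1,2$. Also $\{x,b\}\in\omega$ and $\{y,b\}\notin\omega$. Thus $(r[\{x\}],r[\{y\}])$ is $\omega$-critical of type 1. By (H2), every $\omega$-critical pair containing it componentwise also has type 1.

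Put $\alpha_0=x\wedge y$ and $\alpha_2=x\vee y$ in $\mathcal MX$. The only $\alpha_k$-critical pairs are $(\{x\},\{y\})$ and its transpose, and they have type $k$. Conditions (M0) and (M1) hold for $\alpha_k,r,\omega$. Hence, for $k\in\{0,2\}$,
$$\alpha_k\,(L_\theta r)\,\omega\iff(k,1)\in\theta,\qquad \omega\;L_\theta(r^\circ)\;\alpha_k\iff(1,k)\in\theta.$$
So $L_\theta\le L_{\theta'}$ implies $\theta\subseteq\theta'$, which proves incomparability.

The first two of the four preorders are symmetric, so their extensions preserve converses. If $L$ preserves converses and $L\le L_\theta$, then $L\le L_\theta\cap L_{\theta^\circ}=L_{\theta\cap\theta^\circ}$. The symmetric preorder $\theta\cap\theta^\circ$ is contained in one of those two. ∎

## 5. No criterion by ordinary limits

A *finite presentation* consists of finitely many operation symbols of finite arity and finitely many identities $\sigma(\vec x)=\tau(\vec y)$, whose arguments are variables. The presented functor $H$ sends $X$ to the set of terms $\sigma(\vec x)$ with entries in $X$, modulo the equivalence generated by the instances of the identities. For a poset $Q$, the steps in $HQ$ are exactly the pairs represented by $\sigma(\vec p),\sigma(\vec q)$ with $\vec p\le\vec q$.

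Call a presentation *special* if it has the following form.

- There is a unary symbol $\mathsf e$. Every other symbol is written $\sigma_{xy}(\vec z)$, and its first two arguments $(x,y)$ are called its *head*. For each such symbol there is an identity $\sigma_{xx}(\vec z)=\mathsf e(x)$.
- There are distinct symbols $\mathsf s,\mathsf t,\mathsf u,\mathsf v$, with identities
$$\mathsf u_{xy}(a,b,x,y)=\mathsf s_{xy},\qquad\mathsf v_{xy}(a,b,x,y)=\mathsf t_{xy}.\tag{4}$$
- Every further identity has head $(x,y)$ on both sides and the same set of variables on both sides. It does not involve $\mathsf s$ or $\mathsf t$. It involves $\mathsf u$ and $\mathsf v$ only with their last two arguments equal.

Giving $\mathsf e(x)$ the head $(x,x)$ makes the head a natural map $HX\to X^2$. For $x\ne y$, the representatives of $\mathsf s_{xy}$ are just itself and the terms $\mathsf u_{xy}(a,b,x,y)$, and similarly for $\mathsf t_{xy}$. In particular, $\mathsf s_{xy}\ne\mathsf t_{xy}$. Adding the identity $\mathsf s_{xy}=\mathsf t_{xy}$ merges these pairs of elements and nothing else.

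**Lemma 6.** Let $H$ be given by a special presentation, possibly with the identity $\mathsf s_{xy}=\mathsf t_{xy}$ added. If $\alpha,\beta\in HX$ are distinct and $\iota\alpha\sqsubseteq\iota\beta$, then $\{\alpha,\beta\}=\{\mathsf s_{xy},\mathsf t_{xy}\}$ for some $x\neq y$.

*Proof.* As $H\emptyset=\emptyset$, the set $X$ is nonempty. So $\iota$ has a retraction, and we may regard $HX$ as a subset of $H(X^\diamond)$.

Take a chain of steps from $\alpha$ to $\beta$. Heads increase along it, and $X^2$ is an antichain, so all its members have the same head $(x,y)\in X^2$. We have $x\ne y$, since otherwise $\alpha=\beta=\mathsf e(x)$. From now on we consider only elements with this head, and omit the head.

For an element other than $\mathsf s,\mathsf t$, the set of entries does not depend on the representative. Let $U$ consist of $\mathsf s,\mathsf t$ and all other elements with an entry $\top$. Define $D$ in the same way with $\bot$.

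The set $U$ is closed under steps. Indeed, increasing a term keeps every entry $\top$. Increasing $\mathsf u(a,b,x,y)$ or $\mathsf v(a,b,x,y)$ either keeps the last two entries or turns one of them into $\top$. Dually, $D$ is closed under reverse steps.

If $\alpha\in\{\mathsf s,\mathsf t\}$, then $\beta\in U\cap HX=\{\mathsf s,\mathsf t\}$, as required. Otherwise $\alpha\notin D$, so the whole chain avoids $D$. A nontrivial step must then raise an entry from $X$ to $\top$, and so it ends in $U$. Hence $\beta\in U\setminus D$, which is impossible for an element of $HX$. ∎

For $n\ge2$, let $K_n$ have the special presentation with symbols $\mathsf e,\mathsf s,\mathsf t,\mathsf u^1,\dots,\mathsf u^n$, where $\mathsf u=\mathsf u^1$ and $\mathsf v=\mathsf u^n$, and with the further identities
$$\mathsf u^i_{xy}(a,b,b,b)=\mathsf u^{i+1}_{xy}(a,b,a,a)\qquad(1\le i<n).$$
Let $\varphi\colon K_n\to R_n$ be the quotient by $\mathsf s_{xy}=\mathsf t_{xy}$. For $1\le j\le n$, let $K_n^j\subseteq K_n$ be the subfunctor of elements that have a representative whose symbol is not $\mathsf u^j$.

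**Proposition 7.** $K_n$ has no normal lax extension, whereas $R_n$ and all the $K_n^j$ have one. In particular, every subfunctor of $K_n$ generated by fewer than $n$ elements has one.

*Proof.* In $K_n(\{x,y\}^\diamond)$, with head $(x,y)$ throughout, we have
$$\begin{aligned}\mathsf s=\mathsf u^1(\bot,\top,x,y)&\sqsubseteq\mathsf u^1(\bot,\top,\top,\top)=\mathsf u^2(\bot,\top,\bot,\bot)\\&\sqsubseteq\dots\sqsubseteq\mathsf u^n(\bot,\top,\bot,\bot)\sqsubseteq\mathsf u^n(\bot,\top,x,y)=\mathsf t.\end{aligned}\tag{5}$$
By Theorem B, $K_n$ has no normal lax extension. By Lemma 6 and Theorem B, $R_n$ has one.

Normal lax extensions pass to subfunctors by restriction, and to products and coproducts componentwise. So it suffices to embed $K_n^j$ in $R_n\times\mathcal M$.

In $\mathcal MX$, put $m(z)=(x\wedge y)\vee(z\wedge(x\vee y))$. Define $\psi$ on terms whose symbol is not $\mathsf u^j$ by
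$$\psi(\mathsf e(x))=x,\qquad\psi(\mathsf s_{xy})=x\wedge y,\qquad\psi(\mathsf t_{xy})=x\vee y,$$
and, for $i\ne j$,
$$\psi(\mathsf u^i_{xy}(a,b,c,d))=\begin{cases}m(c\wedge d)&i=1,\\ m(b)&1<i<j,\\ m(a)&j<i<n,\\ m(c\vee d)&i=n.\end{cases}$$
All terms with head $(x,x)$ get the value $x$. For a head with $x\neq y$, the equivalence classes containing more than one term are as follows. In each case $\psi$ takes the stated value wherever it is defined.

- The class of $\mathsf s$, with value $x\wedge y$.
- The class of $\mathsf t$, with value $x\vee y$.
- $\{\mathsf u^i(a,b,b,b),\mathsf u^{i+1}(a,b,a,a)\}$ for $a\ne b$, with value $m(b)$ if $i<j$ and $m(a)$ if $i\ge j$.
- $\{\mathsf u^i(a,a,a,a):1\le i\le n\}$, with value $m(a)$.

So $\psi\colon K_n^j\to\mathcal M$ is well defined. It is natural, because $\mathcal Mf$ preserves $\wedge$ and $\vee$ and sends $x$ to $f(x)$. It separates $\mathsf s_{xy}$ from $\mathsf t_{xy}$ when $x\ne y$. Hence $(\varphi,\psi)$ is injective.

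Finally, representatives of fewer than $n$ generators omit some symbol $\mathsf u^j$, so they generate a subfunctor of $K_n^j$. ∎

**Proof of Theorem A.** Take $n=2$ and drop this subscript. Put $K^0=K^1\cap K^2$, and define
$$F=R+K^0+K^1+K^2,\qquad G=F+K.$$
Both functors are finitary and preserve finite sets. Part 1 follows from Proposition 7 and the closure properties in its proof.

We use the following observation.

(∗) For each $\rho\in RC$ there is $j\in\{1,2\}$ such that, for all $f\colon C\to Y$, every $\kappa\in KY$ with $\varphi(\kappa)=f\rho$ lies in $K^jY$.

To see this, choose $\kappa_0\in KC$ with $\varphi(\kappa_0)=\rho$. Since $K=K^1\cup K^2$, it lies in some $K^jC$. If $\varphi(\kappa)=\varphi(f\kappa_0)$, then either $\kappa=f\kappa_0$, or $\kappa$ has the form $\mathsf s_{xy}$ or $\mathsf t_{xy}$. In each case $\kappa\in K^jY$.

*Limits.* Fix a cone with vertex $C$ over a diagram $\Delta$. For a functor $H$, let $c_H\colon HC\to\lim H\Delta$ be the comparison map. The image of the cone is a limit when $c_H$ is bijective, and a weak limit when $c_H$ is surjective. We distinguish three cases.

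*The diagram is nonempty and connected.* Then $c_{H+H'}=c_H+c_{H'}$. So it suffices to show that $c_K$ is surjective when $c_F$ is, and injective when $c_F$ is.

Let $c_F$ be surjective, and let $(\kappa_d)\in\lim K\Delta$. The family $(\varphi(\kappa_d))$ comes from some $\rho\in RC$. By (∗), all $\kappa_d$ lie in a single $K^j$. As $c_{K^j}$ is surjective, the family comes from $K^jC\subseteq KC$.

Let $c_F$ be injective, and suppose $c_K(\kappa)=c_K(\kappa')$. Injectivity of $c_R$ gives $\varphi(\kappa)=\varphi(\kappa')$. By (∗), both elements lie in a single $K^jC$. Injectivity of $c_{K^j}$ gives $\kappa=\kappa'$.

*The diagram has at least two components.* The first coordinate of the head gives natural transformations $F\to\mathrm{Id}$ and $G\to\mathrm{Id}$. If $\lim\Delta=\emptyset$, it follows that $\lim F\Delta=\lim G\Delta=\emptyset$, so both comparison maps are bijective.

Otherwise choose $(x_d)\in\lim\Delta$. Take $\mathsf e(x_d)$ in the summand $R$ on one component, and in the summand $K^0$ on the others. This compatible family is in the image of neither $c_F$ nor $c_G$.

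*The diagram is empty.* The sets $FC$ and $GC$ are both empty if $C$ is empty. Otherwise both have at least four elements. So $c_F$ and $c_G$ are surjective in the same cases, and are never bijective.

*Colimits.* Fix a cocone with vertex $C$. The comparison map $\operatorname{colim}H\Delta\to HC$ commutes with colimits in $H$. If it is bijective for $G$, it is bijective for the summand $F$. If it is bijective for $F$, it is bijective for $K^0$, $K^1$ and $K^2$. It is then bijective for their pushout $K=K^1+_{K^0}K^2$, and hence for $G$. ∎

## 6. Complexity

Presentations are given as input with their arities in unary.

**Proof of Theorem C.** *Upper bound.* Let the arities in a presentation of $F$ be at most $k\ge1$, and let $|N|=2k$. By (1), a normal lax extension can exist only if $F\emptyset\to FN$ is injective.

If this map is injective, then $N$ is a test set. Indeed, let $X\neq\emptyset$ and let $\alpha,\beta\in FX$ be distinct. Representatives of $\alpha$ and $\beta$ use at most $2k$ entries. Choose $f\colon X\to N$ and $g\colon N\to X$ such that $g\cdot f$ fixes these entries. Then $f\alpha\ne f\beta$.

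By Proposition 3, we only need to check injectivity of $F\emptyset\to FN$, and that $\iota\alpha\sqsubseteq\iota\beta$ implies $\alpha=\beta$ for $\alpha,\beta\in FN$. Equality and $\sqsubseteq$ are reachability relations on terms. The edges are the instances of identities, in both directions, and for $\sqsubseteq$ also the increases of entries. Terms over $N^\diamond$ have polynomial length, and edges are recognizable in polynomial time. By Savitch's theorem [11], reachability is decidable in polynomial space. Enumerating all pairs of terms also takes polynomial space.

*Lower bound.* We reduce from the following problem. The input consists of words $p,q\in\{0,1\}^m$ and a list of reversible rules. Each rule exchanges two words $\ell,\ell'$ of equal length at a specified position. The question is whether $p$ can be converted into $q$.

This problem is PSPACE-hard by a standard argument (compare [9]). Take a deterministic polynomial-space machine with a unique accepting configuration, which is halting. Encode its configurations in binary, using blocks of fixed length, and its transitions by rules at block boundaries. Each configuration has at most one successor. Hence a configuration is connected to the accepting one if and only if it leads to it.

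For a binary word $\ell$, let $\bar\ell$ be the tuple obtained by replacing $0,1$ with the head variables $x,y$. Let $J$ have the special presentation with symbols $\mathsf e,\mathsf s,\mathsf t,\mathsf u,\mathsf v,\mathsf w$ and the further identities
$$\mathsf u_{xy}(a,b,b,b)=\mathsf w_{xy}(a,b,\bar p),\qquad\mathsf w_{xy}(a,b,\bar q)=\mathsf v_{xy}(a,b,a,a),$$
$$\mathsf w_{xy}(a,b,\vec z,\bar\ell,\vec z\,')=\mathsf w_{xy}(a,b,\vec z,\bar\ell',\vec z\,')\quad\text{for each rule}.$$
Here $\vec z,\vec z\,'$ are distinct fresh variables filling the positions that the rule does not touch. This presentation is computable in polynomial time.

If $p$ converts into $q$, then $\mathsf u_{xy}(a,b,b,b)=\mathsf v_{xy}(a,b,a,a)$ holds in $J$. The chain (5) with $n=2$ then shows that $J$ has no normal lax extension.

Suppose that $p$ does not convert into $q$. By Lemma 6 and Theorem B, it suffices to show that $\mathsf s_{xy}$ and $\mathsf t_{xy}$ are incomparable in $J(X^\diamond)$ for distinct $x,y\in X$. As before, a chain between them has constant head, which we omit. Let $W$ be the set of the following terms:

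- $\mathsf s$;
- $\mathsf u(a,b,c,d)$ with $c\ge x$ and $d\ge y$;
- $\mathsf w(a,\top,\vec z)$, where $\vec z$ either contains $\top$ or equals $\bar p'$ for a word $p'$ convertible from $p$.

The set $W$ is closed under increasing entries. It is also closed under the identities, in both directions:

- For the first identity in (4), both sides lie in $W$. For the second, neither does.
- Each of $\mathsf u(a,b,b,b)$ and $\mathsf w(a,b,\bar p)$ lies in $W$ exactly when $b=\top$.
- Neither $\mathsf w(a,b,\bar q)$ nor $\mathsf v(a,b,a,a)$ lies in $W$.
- A rule preserves convertibility from $p$ and does not alter any entry $\top$.

Since $\mathsf t\notin W$, we get $\mathsf s\not\sqsubseteq\mathsf t$. Exchanging the roles of $(\mathsf s,\mathsf u,p,b)$ and $(\mathsf t,\mathsf v,q,a)$ gives $\mathsf t\not\sqsubseteq\mathsf s$.

Thus $J$ has a normal lax extension if and only if $p$ does not convert into $q$. Since PSPACE is closed under complement, the theorem follows. ∎

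**Corollary 8.** A finitely presented set functor has only finitely many maximal normal lax extensions. They can be computed from the presentation, and it is decidable whether there is a greatest one.

*Proof.* Take $N$ as above. If $F\emptyset\to FN$ is not injective, there are no normal lax extensions. Otherwise, enumerate the admissible preorders on the finite set $F(N^\diamond)$ and apply Proposition 3. A greatest normal lax extension exists exactly when there is a single maximal one. ∎
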